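\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{assum}[thm]{Assumption}

\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\modu}{mod}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\gl}{gl.dim}
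\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ext}{{\textstyle\bigwedge}}

\begin{document}

\title[Higher representation infinite algebras from central elements]
{Higher representation infinite algebras from central elements of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$n$-representation infinite algebra, higher preprojective algebra,
skew group algebra, Koszul complex, metacyclic group}
\subjclass[2020]{16G20; 16S35; 16E35}

\begin{abstract}
Giovannini proved that the skew group algebras of two families of metacyclic
groups are Morita equivalent to higher preprojective algebras of higher
representation infinite algebras. We give a short proof of this theorem. The
grading is read off from one central element, and the definition of an
$n$-representation infinite algebra is then checked directly with the Koszul
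complex. The primality and coprimality hypotheses of the theorem turn out to be
unnecessary.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The McKay correspondence \cite{McKay} attaches an extended Dynkin diagram to each
non-trivial finite subgroup $G$ of $\SL(2,\C)$. Reiten and Van den Bergh
\cite{RV} gave it an algebraic form: up to Morita equivalence, $\C[x,y]*G$ is the
preprojective algebra of a tame hereditary algebra of the corresponding type. In
higher dimensions the place of these hereditary algebras is taken by the
following class. Here $D$ is the vector space dual and
$\nu_n=D\RHom_\Lambda(-,\Lambda)[-n]$.

\begin{defn}[\cite{HIO}]\label{def_RI}
Let $\Lambda$ be a finite dimensional algebra with $\gl\Lambda\leq n$, where
$n\geq1$. One calls $\Lambda$ \emph{$n$-representation infinite} if, for every
$i\geq0$, the complex $\nu_n^{-i}(\Lambda)$ has cohomology only in degree $0$.
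The \emph{$(n+1)$-preprojective algebra} $\Pi_{n+1}(\Lambda)$ is the tensor
algebra over $\Lambda$ of $\Ext^n_\Lambda(D\Lambda,\Lambda)$.
\end{defn}

For a finite group $G\leq\SL(V)$ with $\dim V=n+1$, let $\Pi_G$ be the basic
version of $\C[V]*G$.

\begin{quest}\label{quest}
For which $G$ is $\Pi_G$ the $(n+1)$-preprojective algebra of an
$n$-representation infinite algebra?
\end{quest}

Thibault \cite{T} showed that this never happens for subgroups of
$\SL(n_1,\C)\times\SL(n_2,\C)$ with $n_1,n_2\geq1$. Positive answers were given
for certain cyclic groups in \cite{AIR} and for further abelian groups in
\cite{HIO}; see \cite{DG1} for a classification in the abelian case. Non-abelian
examples of arbitrarily large dimension are due to Giovannini \cite{G}. To
describe them, take integers $s\geq2$ and $b\geq1$, put $r=sb+1$ and
$c=1+r+\dots+r^{s-1}$, and consider the $s\times s$ matrices
\[
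\alpha=\diag\bigl(\epsilon_m,\epsilon_m^r,\dots,\epsilon_m^{r^{s-1}}\bigr),
\qquad
\beta=\begin{pmatrix}0&(-1)^{s-1}\\ I_{s-1}&0\end{pmatrix},
\]
with $\epsilon_m$ a root of unity of order $m$. They generate a finite group of
monomial matrices, and $\det\alpha=\epsilon_m^c$, $\det\beta=1$. Two values of
$m$ are of interest.
\begin{itemize}
\item[(SL)] For $m=c$ the group is called $M(s,b)$. It lies in $\SL(s,\C)$.
\item[(GL)] For $m=bc$ and $b\geq2$ the group is called $\hat M(s,b)$.
\end{itemize}
In \cite{G} the number $s$ is prime, and the corner entry of $\beta$ is written
$\epsilon_m^t$, with $t=m/2$ for $s=2$ and $t=0$ otherwise. Given
$G\leq\GL(s,\C)$, we write $G'\leq\SL(s+1,\C)$ for its image under
$g\mapsto\diag(g,(\det g)^{-1})$.

The main theorem of \cite{G} is the following statement, under the extra
hypotheses that $s$ is prime and, in part (b), that $(b,s)=1$.

\begin{thm}\label{thm_intro}
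Let $s\geq2$.
\begin{enumerate}[label=(\alph*)]
\item If $b\geq1$ and $G=M(s,b)$, then $\Pi_G$ has a grading whose degree $0$
part is $(s-1)$-representation infinite.
\item If $b\geq2$ and $G=\hat M(s,b)$, then $\Pi_{G'}$ has a grading whose degree
$0$ part is $s$-representation infinite.
\end{enumerate}
In both cases the graded algebra is the higher preprojective algebra of its
degree $0$ part.
\end{thm}

Giovannini determines the McKay quiver of $G$, compares its superpotential with
that of $\langle\alpha\rangle$, and constructs invariant cuts in a root lattice.
He concludes by means of the correspondence between $n$-representation infinite
algebras and Calabi-Yau algebras of Gorenstein parameter $1$
\cite[Theorem~4.35]{HIO}. For semidirect products there is now a quicker route,
followed in $\SL(3,\C)$ by Dramburg and Gasanova \cite{DG2}: one takes an
invariant cut from the abelian theory and applies a theorem of Le Meur \cite{LM}
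on skew group algebras of $n$-representation infinite algebras. The other
non-abelian subgroups of $\SL(3,\C)$ are treated by Dramburg \cite{D} through
their McKay quivers.

Our purpose is to prove Theorem~\ref{thm_intro} without any of these tools. The
only property of the metacyclic groups that matters is that a suitable power of
$\alpha$ is a scalar matrix. Beyond this we need Maschke's theorem, Schur's lemma
and the basic homological algebra of a polynomial ring.

In Section~\ref{sec_sga} we grade $\Pi_G$ for any $G\leq\SL(n+1,\C)$ having a
central element with eigenvalues $\zeta^{a_0},\dots,\zeta^{a_n}$, where the $a_j$
are positive and $\zeta$ has order $a_0+\dots+a_n$. In Section~\ref{sec_RI} we
show that $\nu_n$ sends each graded piece of $\Pi_G$ of positive degree to the
preceding one, which settles Question~\ref{quest} for these groups
(Theorem~\ref{thm_central}). Theorem~\ref{thm_intro} is deduced in
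Section~\ref{sec_metacyclic}, and Section~\ref{sec_examples} contains examples.

The ingredients have predecessors. When the central element generates $G$, our
grading is that of Amiot, Iyama and Reiten \cite[\S~5]{AIR}, and the cuts in
\cite{G,DG2} are defined by a similar comparison of residues. It is observed in
\cite{DG2} that the groups studied there admit a cut exactly when they contain
the centre of $\SL(3,\C)$. The use of an interval of weights goes back to
Beilinson \cite{Be}, and the truncation argument in Proposition~\ref{prop_nu} is
of the kind used by Orlov \cite{O}. In fact our degree $0$ part is Morita
equivalent to a direct factor of the Beilinson algebra of a weighted $\C[V]*G$.
The general theory of Beilinson algebras is due to Minamoto and Mori \cite{MM};
see \cite{MU} for skew group algebras. We do not rely on the results of these
papers.

\section{Notations and preliminaries}\label{sec_prelim}

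The ground field is $\C$, and modules are right modules. If $T$ is an object of an
additive category, $\add T$ consists of the direct summands of finite direct sums
of copies of $T$.

\subsection{Gradings}

Two gradings will appear. We speak of \emph{weights} for the polynomial ring and
its modules, and of \emph{degrees} for $\Pi_G$. The shift of
$M=\bigoplus_{w\in\Z}M_w$ is given by $M(d)_w=M_{w+d}$. If $M$ is finite
dimensional, then $(DM)_w=D(M_{-w})$.

\subsection{Skew group algebras}

Let $G\leq\SL(V)$ be finite, with $\dim V=n+1\geq2$. Put $R=\C[V]$, and let
$U\subseteq R$ be the space of linear forms. Letting $g\in G$ act as right
multiplication by $g^{-1}$, we identify $R*G$-modules with $G$-equivariant
$R$-modules. For a representation $W$ of $G$, the module $R\otimes W$ carries the
diagonal action.

Let $\Irr(G)$ contain one irreducible representation from each isomorphism class,
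and choose an idempotent $e\in\C G$ with $e\,\C G\cong\bigoplus_{S\in\Irr(G)}S$.
The basic version of $R*G$ is
\[
\Pi_G=e(R*G)e\cong\End_{R*G}(T),
\qquad\text{where}\qquad
T=\bigoplus_{S\in\Irr(G)}R\otimes S .
\]
This is the algebra that is presented in \cite{BSW,G} by the McKay quiver with
relations.

\section{Skew group algebras and central elements}\label{sec_sga}

In this section and the next, $G$ is subject to the following condition.

\begin{assum}\label{ass}
There are positive integers $a_0,\dots,a_n$, a root of unity $\zeta$ of order
$\ell:=a_0+\dots+a_n$, and a central element $z\in G$ whose eigenvalues are
$\zeta^{a_0},\dots,\zeta^{a_n}$.
\end{assum}

\subsection{The grading of $\Pi_G$}

After replacing $\zeta$ by its inverse, we can choose a basis $x_0,\dots,x_n$ of
$U$ with $z(x_j)=\zeta^{a_j}x_j$. Give $x_j$ weight $a_j$. As $0<a_j<\ell$, the
weight spaces of $U$ are the eigenspaces of the central element $z$. Hence $G$
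preserves the weights of $R$.

Call a graded representation $M$ of $G$ \emph{admissible} if $z$ acts on each
$M_w$ as $\zeta^w$. The representations $U$ and $R$ are admissible, and
admissibility passes to subquotients, tensor products and shifts by multiples of
$\ell$. Let $\cC$ be the abelian category of finitely generated admissible graded
$R*G$-modules, with weight preserving morphisms. If $W$ is a finite dimensional
admissible representation, then morphisms $R\otimes W\to M$ in $\cC$ correspond
to weight preserving $G$-maps $W\to M$. So $R\otimes W$ is projective in $\cC$,
by Maschke's theorem.

By Schur's lemma, $z$ acts on each $S\in\Irr(G)$ as $\zeta^{h(S)}$ for a unique
integer $h(S)\in[0,\ell)$. We place $S$ in weight $h(S)$. This makes $T$ a
projective object of $\cC$. We put
\[
\Lambda=\End_\cC(T),\qquad F=\Hom_\cC(T,-)\colon\cC\longrightarrow\modu\Lambda .
\]
Since $FM=\bigoplus_S\Hom_G(S,M_{h(S)})$, the algebra $\Lambda=FT$ is finite
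dimensional and $F$ is exact. The choice of $h$ has two further consequences.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} If $M$ has no weights in $[0,\ell)$, then $FM=0$.
\item\label{F2} If a finite dimensional admissible representation $W$ has all its
weights in $[0,\ell)$, then $R\otimes W\in\add T$. Indeed, $S$ can occur in $W$
only in weight $h(S)$.
\end{enumerate}

Suppose that a non-zero endomorphism of the $R*G$-module $T$ raises weights by
$d$. It commutes with $z$, so $\ell$ divides $d$. Also $d>-\ell$, because $T$ is
generated in weights less than $\ell$ and has no negative weights. Therefore
\begin{equation}\label{eq_grading}
\Pi_G=\bigoplus_{i\geq0}B_i,\qquad B_i:=\Hom_\cC(T,T(i\ell))=F(T(i\ell)).
\end{equation}
This is our grading of $\Pi_G$. Its degree $0$ part is $B_0=\Lambda$.

\subsection{The Koszul complex}

The Koszul complex of the regular sequence $(x_j\otimes1-1\otimes x_j)_j$ in
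$R\otimes R$ is a resolution of $R$, which splits over the second factor.
Tensoring it with a graded equivariant $R$-module $M$ thus gives a resolution
$K(M)$ of $M$, functorial in $M$, with terms and differential
\[
K_k(M)=R\otimes\ext^kU\otimes M,\qquad
\partial=\sum_{j=0}^n\bigl(x_j\otimes\iota_j\otimes1-1\otimes\iota_j\otimes x_j\bigr).
\]
Here $R$ acts on the first factor, and $\iota_j$ is contraction with the $j$-th
vector of the dual basis. The map $\partial$ preserves weights. It commutes with
the diagonal action of $G$, since it does not depend on the basis. The weights of
$\ext^kU$ lie in $[0,\ell]$ and, because $G\leq\SL(V)$,
\begin{equation}\label{eq_det}
\ext^{n+1}U\ \text{ is the trivial representation, in weight }\ell .
\end{equation}

\begin{lem}\label{lem_res}
Every $M\in\cC$ has a projective resolution in $\cC$ whose $k$-th term is
$R\otimes\Tor^R_k(\C,M)$. Moreover, $\Tor^R_k(\C,M)$ is a graded subquotient of
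$\ext^kU\otimes M$.
\end{lem}
\begin{proof}
Construct the minimal graded free resolution of $M$ over $R$, using Maschke's
theorem at each step to choose a $G$-stable space of minimal generators. For the
second claim, compute $\Tor$ from $K(M)$.
\end{proof}

The next lemma is the usual duality for a polynomial ring, with the action of $G$
taken into account.

\begin{lem}\label{lem_duality}
Let $X\in\cC$ be finite dimensional. Then $\Ext^k_\cC(X,T)=0$ for $k\neq n+1$,
and there is an isomorphism of $\Lambda$-modules
$D\Ext^{n+1}_\cC(X,T)\cong F(X(-\ell))$, natural in $X$.
\end{lem}
\begin{proof}
By \eqref{eq_det}, the wedge product identifies $D(\ext^kU)$ with
$(\ext^{n+1-k}U)(\ell)$ as graded representations. Under this identification the
transpose of $\iota_j$ is $\iota_j$, up to a sign depending only on $k$. Hence
\[
\Hom_R(K_k(X),R)\cong K_{n+1-k}(DX)(\ell),
\]
compatibly with the differentials up to sign. So the only cohomology of
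$\Hom_R(K(X),R)$ is $(DX)(\ell)$, in position $n+1$.

Now $K(X)$ is a projective resolution of $X$ in $\cC$, and
\[
\Hom_\cC(K(X),T)=\bigl(\Hom_R(K(X),R)\otimes_RT\bigr)^G_0 ,
\]
where $(-)^G_0$ takes the invariants of weight $0$. Both $-\otimes_RT$ and
$(-)^G_0$ are exact. Thus the only cohomology of this complex is
$\bigl((DX)(\ell)\otimes_RT\bigr)^G_0$, in position $n+1$. Its dual is
$\Hom_R(T,X(-\ell))^G_0=F(X(-\ell))$. All these identifications are natural in
$X$ and commute with the endomorphisms of $T$.
\end{proof}

\section{The degree $0$ part and its preprojective algebra}\label{sec_RI}

We now check the two conditions of Definition~\ref{def_RI} for $\Lambda$.

\begin{prop}\label{prop_gldim}
We have $\gl\Lambda\leq n$.
\end{prop}
\begin{proof}
Regard each $S\in\Irr(G)$ as an object of $\cC$ annihilated by $U$, so that $FS$
is one-dimensional. The kernel of the surjection $\Lambda=FT\to\bigoplus_SFS$
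consists of the morphisms with image in $R_{>0}T$. A product of $\ell$ such
morphisms has image in weights at least $\ell$, so it vanishes by \ref{F1}. Hence
the kernel is a nilpotent ideal, and every simple $\Lambda$-module is one of the
$FS$.

Apply $F$ to the resolution $K(S)$. The representation $\ext^kU\otimes S$ is the
sum of a part with weights in $[0,\ell)$ and a part with weights at least $\ell$.
So $F(K_k(S))$ is a projective $\Lambda$-module, by \ref{F2} and \ref{F1}. For
$k=n+1$ the first part is zero by \eqref{eq_det}, so $F(K_{n+1}(S))=0$. Thus $FS$
has projective dimension at most $n$.
\end{proof}

\begin{prop}\label{prop_nu}
For $P=T(i\ell)$ with $i\geq1$ there is an isomorphism
$\nu_n(FP)\cong F(P(-\ell))$, natural with respect to morphisms between such
objects $P$. In other words, $\nu_n(B_i)\cong B_{i-1}$.
\end{prop}
\begin{proof}
Let $N=\bigoplus_{w\geq0}P_w$ and consider the exact sequence
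\[
0\longrightarrow N\longrightarrow P\longrightarrow X\longrightarrow0
\]
in $\cC$, which is functorial in $P$. The module $X$ is finite dimensional and has
only negative weights, while $N(-\ell)$ has only weights at least $\ell$. By
\ref{F1},
\begin{equation}\label{eq_trunc}
FN\cong FP\qquad\text{and}\qquad F(P(-\ell))\cong F(X(-\ell)).
\end{equation}

We claim that $N$ has a resolution $T_\bullet$ with terms in $\add T$. Consider
the exact sequence
\[
\Tor^R_{k+1}(\C,X)\longrightarrow\Tor^R_k(\C,N)\longrightarrow\Tor^R_k(\C,P).
\]
By Lemma~\ref{lem_res}, the weights of the left term are less than $\ell$ and
those of the middle term are non-negative. The weights of the right term are
negative, since $P$ is free on generators of negative weight. So all weights of
$\Tor^R_k(\C,N)$ lie in $[0,\ell)$, and the claim follows from
Lemma~\ref{lem_res} and \ref{F2}.

Thus $FT_\bullet$ is a projective resolution of $FN$. Since $F$ is fully faithful
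on $\add T$, it induces isomorphisms
$\Ext^k_\cC(N,T)\cong\Ext^k_\Lambda(FN,\Lambda)$. Furthermore $P$ is projective,
and $\Hom_\cC(P,T)=0$ because $T$ has no negative weights. Hence, for all
$k\geq0$,
\[
\Ext^k_\Lambda(FP,\Lambda)\cong\Ext^k_\cC(N,T)\cong\Ext^{k+1}_\cC(X,T).
\]
By Lemma~\ref{lem_duality} and \eqref{eq_trunc}, this vanishes for $k\neq n$, and
for $k=n$ its dual is $F(P(-\ell))$. Each isomorphism used is $\Lambda$-linear
and natural in $P$, so the proposition follows.
\end{proof}

\begin{thm}\label{thm_central}
Let $G\leq\SL(n+1,\C)$ be a finite group satisfying Assumption~\ref{ass}, and
grade $\Pi_G$ by \eqref{eq_grading}. Then $\Lambda=(\Pi_G)_0$ is
$n$-representation infinite, and $\Pi_G\cong\Pi_{n+1}(\Lambda)$ as graded
algebras.
\end{thm}
\begin{proof}
By Proposition~\ref{prop_gldim} we have $\gl\Lambda\leq n$. So $\nu_n$ is an
autoequivalence of $\mathrm D^{\rm b}(\modu\Lambda)$, with inverse
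$\RHom_\Lambda(D\Lambda,-)[n]$. By Proposition~\ref{prop_nu},
$\nu_n^{-i}(\Lambda)$ is isomorphic to the module $B_i$ for every $i\geq0$. This
proves the first assertion.

Put $E=\Ext^n_\Lambda(D\Lambda,\Lambda)$. On $\modu\Lambda$ the functor
$H^0\nu_n^{-1}=\Ext^n_\Lambda(D\Lambda,-)$ is right exact, hence isomorphic to
$-\otimes_\Lambda E$. Proposition~\ref{prop_nu} therefore gives isomorphisms of
right $\Lambda$-modules $\theta_i\colon B_i\otimes_\Lambda E\to B_{i+1}$ for
$i\geq0$. Naturality with respect to $f\in B_i$, viewed as a morphism
$T(\ell)\to T((i+1)\ell)$, yields
\[
\theta_i(f\otimes y)=f\cdot\theta_0(1\otimes y)\qquad(y\in E).
\]
So $\theta_0$ identifies the bimodules $E$ and $B_1$, and every multiplication
map $B_i\otimes_\Lambda B_1\to B_{i+1}$ is bijective. Thus $\Pi_G$ is the tensor
algebra of $E$ over $\Lambda$.
\end{proof}

\section{Metacyclic groups}\label{sec_metacyclic}

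Scalar matrices are central, so they provide the easiest instances of
Assumption~\ref{ass}.

\begin{cor}\label{cor_scalar}
Let $s\geq2$, and let $G\leq\GL(s,\C)$ be a finite group containing a scalar
matrix $\zeta I_s$ of order $\ell$.
\begin{enumerate}[label=(\alph*)]
\item If $\ell=s$ and $G\leq\SL(s,\C)$, then $\Pi_G$ is the $s$-preprojective
algebra of an $(s-1)$-representation infinite algebra.
\item If $\ell>s$, then $\Pi_{G'}$ is the $(s+1)$-preprojective algebra of an
$s$-representation infinite algebra.
\end{enumerate}
\end{cor}
\begin{proof}
Apply Theorem~\ref{thm_central}. In (a) take $z=\zeta I_s$, with exponents
$(1,\dots,1)$. In (b) take $z=\diag(\zeta I_s,\zeta^{-s})\in G'$, with exponents
$(1,\dots,1,\ell-s)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_intro}]
Since $r=sb+1$, the number $c=1+r+\dots+r^{s-1}$ is divisible by $s$. Put
$\ell=s$ in case (a), where $m=c$, and $\ell=sb>s$ in case (b), where $m=bc$. In
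both cases $\ell$ divides $m$ and $r\equiv1\pmod\ell$. Hence
$\zeta=\epsilon_m^{m/\ell}$ has order $\ell$, and
\[
\alpha^{m/\ell}=\diag\bigl(\zeta,\zeta^r,\dots,\zeta^{r^{s-1}}\bigr)=\zeta I_s .
\]
Now apply Corollary~\ref{cor_scalar}.
\end{proof}

\section{Examples}\label{sec_examples}

We first translate the grading into the language of quivers.

\begin{rem}\label{rem_quiver}
The arrows $S\to S'$ of the McKay quiver relative to $U$ form a basis of
\[
\Hom_G(S,U\otimes S')\subseteq\Hom_{R*G}(R\otimes S,R\otimes S').
\]
Dualising the vertices gives the quiver relative to $V$. By considering the
action of $z$, we see that an arrow takes values in $U_a\otimes S'$, where
$0<a<\ell$ and $a\equiv h(S)-h(S')\pmod\ell$. In particular $h(S)\neq h(S')$. The
arrow raises weights by $a+h(S')-h(S)$, so its degree is $0$ if $h(S)>h(S')$ and
$1$ if $h(S)<h(S')$. Thus our grading, like that of \cite{G}, is induced by
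placing the arrows in degrees $0$ and $1$. The algebra $\Lambda$ is the quotient
of $\Pi_G$ by the arrows along which $h$ increases, and its quiver is acyclic.
\end{rem}

\begin{example}
The binary dihedral group $M(2,b)$ contains $z=-I_2$, with exponents $(1,1)$. The
function $h$ is a two-colouring of the extended Dynkin diagram of type
$\tilde{\mathrm D}$, and $\Lambda$ is the path algebra of a bipartite
orientation.
\end{example}

\begin{example}
For $M(3,1)$ we have $m=21$, $r=4$ and $z=\alpha^7$, with exponents $(1,1,1)$.
The vertices lie on three levels $h=0,1,2$. Removing the arrows from level $0$ to
level $2$ leaves a $2$-representation infinite algebra.
\end{example}

\begin{example}
For $G=\hat M(3,3)$ we have $r=10$ and $m=333$, and the hypothesis $(b,s)=1$ of
\cite{G} fails. The matrix $\alpha^{37}$ is scalar of order $9$, and its image in
$G'\leq\SL(4,\C)$ has exponents $(1,1,1,6)$. We obtain a $3$-representation
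infinite algebra.
\end{example}

\end{document}
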